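\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{A short proof of the near-linear bound for Burr's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Lu and Chen recently proved that every oriented graph of chromatic number at least $\lfloor 31\log_2(k!)\rfloor$ contains every oriented tree on $k\ge2$ vertices. We give a proof of about one page, which shows that chromatic number greater than $4k\lceil\log_2 k\rceil$ is enough. It consists of a greedy embedding, one application of Brouwer's fixed-point theorem, and a halving argument.
\end{abstract}

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs. The chromatic number $\chi(D)$ of a digraph $D$ is that of its underlying graph. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of a vertex $v$. Logarithms are to base~$2$.

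For $k\ge2$, let $f(k)$ be the least integer such that every oriented graph $D$ with $\chi(D)\ge f(k)$ contains every oriented tree on $k$ vertices. Burr~\cite{Burr} conjectured that $f(k)=2k-2$ and proved a quadratic upper bound. Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT} improved his bound to $\binom k2+1$, and Bessy, Gon\c{c}alves and Reinald~\cite{BGR} proved that $f(k)=O(k^{3/2})$. The best previous bound is the following; see also the recent account in~\cite{Karneeb}.

\begin{theorem}[Fan, Lu and Chen~\cite{FLC}]\label{thm:FLC}
For every $k\ge2$, we have $f(k)\le\lfloor31\log(k!)\rfloor$.
\end{theorem}

To our knowledge, the proof in~\cite{FLC} is the only previous proof that $f(k)=O(k\log k)$. It adds one leaf at a time, using an auxiliary theorem: an oriented graph of maximum out-degree $d$ has an absorbing set of chromatic number $O(\log(d+2))$. The proof of that theorem has four stages. Brouwer's theorem gives a fractional absorbing set. When in-degrees are bounded, this is rounded at random, using an exponential moment estimate and the Lov\'asz local lemma. A Neumann series of the adjacency matrix splits the digraph into layers of bounded in-degree. Finally, absorbing sets in the layers are combined.

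We give a simpler proof, which also yields a better bound.

\begin{theorem}\label{thm:main}
Let $k\ge2$. Every digraph $D$ with $\chi(D)>4k\lceil\log k\rceil$ contains every oriented tree on $k$ vertices.
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:FLC} for every $k\ge2$. Indeed, $\lceil\log k\rceil\le2\log k$ and $(k!)^2=\prod_{i=1}^k i(k+1-i)\ge k^k$, so the integer $f(k)$ satisfies
\[
f(k)\le 4k\lceil\log k\rceil+1\le16\log(k!)+1\le31\log(k!).
\]
Asymptotically, the coefficient of $k\log k$ drops from $31$ to $4$.

\paragraph{What is new.}
We apply the fixed-point theorem directly to the failure of a greedy embedding. Give the vertices of $D$ real heights, and try to embed the tree while lowering the least permitted height by one at each step. If $D$ does not contain the tree, then the attempt is blocked at some vertex, whatever the heights are. Brouwer's theorem then gives heights for which \emph{all} vertices are blocked at once, and a colouring can be read off from these heights. This needs no absorbing sets, probability or matrix series. In particular, we neither use nor reprove the auxiliary theorem of~\cite{FLC}.

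The only result we quote is Brouwer's theorem~\cite{Brouwer}: \emph{every continuous map from a nonempty compact convex subset of $\mathbb R^n$ to itself has a fixed point.} As described above, it is also used in~\cite{FLC}, for a different purpose. The count of used vertices in an interval in Step~1 below is inspired by the median-order method of Havet and Thomass\'e~\cite{HT} for tournaments. Step~2 is an instance of the Knaster--Kuratowski--Mazurkiewicz principle~\cite{KKM}, and we include the standard deduction from Brouwer's theorem.

\section{Proof of Theorem~\ref{thm:main}}

Let $T$ be an oriented tree on $k\ge2$ vertices, and let $D$ be a digraph with vertex set $V\ne\varnothing$ that contains no copy of $T$. We show that $\chi(D)\le4k\lceil\log k\rceil$. Let $Q=[0,k]^V$. For $h\in Q$, we call $h(v)$ the \emph{height} of $v$.

\begin{definition}
A vertex $v$ is \emph{blocked} in $h\in Q$ if there are a sign $\sigma\in\{+,-\}$ and an integer $a$ with $1\le a\le h(v)-1$ such that
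\begin{equation}\label{eq:blocked}
\bigl|\{u\in N^\sigma(v): a<h(u)<b\}\bigr|<b-a
\qquad\text{for every integer } b>a.
\end{equation}
\end{definition}

\subsection*{Step 1. If $h\in Q$ and $\max h=k$, then some vertex is blocked in $h$.}

List the vertices of $T$ as $t_k,t_{k-1},\dots,t_1$ so that each $t_i$ with $i<k$ has exactly one neighbour of larger index, its \emph{parent}. We try to embed them in this order, sending $t_i$ to a vertex $u_i$ with
\[
h(u_i)\ge i .
\]
Let $u_k$ be any vertex of height $k$. For $i<k$, let $u_i$ be any unused vertex of height at least $i$ that is joined, in the direction required by $T$, to the image of the parent of $t_i$.

Since $D$ contains no copy of $T$, we reach an index $a\ge1$ for which there is no choice of $u_a$. Let $v$ be the image of the parent of $t_a$, and let $N^\sigma(v)$ be the neighbourhood in which $u_a$ was sought. The parent has index at least $a+1$, so $h(v)\ge a+1$. Now let $b>a$ be an integer. Every $u\in N^\sigma(v)$ with $a<h(u)<b$ has already been used, so $u=u_i$ for some $i$ with $a<i\le h(u)<b$. There are only $b-a-1$ integers strictly between $a$ and $b$. Hence \eqref{eq:blocked} holds and $v$ is blocked.

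\subsection*{Step 2. There is an $h\in Q$ in which every vertex is blocked.}

Let $C_v=\{h\in Q: v\text{ is blocked in }h\}$. This set is nonempty: give $v$ height $k$ and all other vertices height $0$, and take $a=1$. It is also closed. Indeed, there are finitely many possible pairs $(\sigma,a)$, and for each of them a violation of $a\le h(v)-1$ or of \eqref{eq:blocked} persists under small changes of $h$, because the intervals $(a,b)$ are open.

Let $d_h(v)$ be the Euclidean distance from $h$ to $C_v$. It is continuous in $h$, and it is zero exactly when $v$ is blocked in $h$. Blocked vertices have positive height, so $h(v)+d_h(v)>0$ for all $h$ and $v$. Therefore
\[
F(h)=\frac{k}{\lambda(h)}\,(h+d_h),
\qquad\text{where }\ \lambda(h)=\max_{v\in V}\bigl(h(v)+d_h(v)\bigr),
\]
defines a continuous map $F\colon Q\to Q$. By Brouwer's theorem, $F$ has a fixed point $h$.

We have $\max h=\max F(h)=k$, so by Step~1 some vertex $w$ is blocked in $h$. Since $d_h(w)=0<h(w)$, the equation $h(w)=F(h)(w)$ gives $\lambda(h)=k$. Thus $h=F(h)=h+d_h$. So $d_h=0$, which means that every vertex is blocked.

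\subsection*{Step 3. Colouring by halving.}

Fix $h$ as in Step~2, and for each $v$ fix a pair $(\sigma_v,a_v)$ witnessing that $v$ is blocked. For $X\subseteq V$, write $\chi(X)$ for the chromatic number of the subdigraph induced by $X$. For integers $\ell<r$, let
\[
X(\ell,r)=\{v\in V:\ \ell\le a_v\ \text{ and }\ h(v)<r\}.
\]
We prove by induction on the integer $q\ge0$ that
\begin{equation}\label{eq:halving}
\chi\bigl(X(\ell,r)\bigr)\le4q(r-\ell)\qquad\text{whenever } 1\le r-\ell\le2^q .
\end{equation}

Put $n=r-\ell$. If $n=1$, then $X(\ell,r)$ is empty, since $h(v)\ge a_v+1$ for all $v$. This covers the case $q=0$. Suppose that $n\ge2$, and let $c=\lfloor(\ell+r)/2\rfloor$, so that both $c-\ell$ and $r-c$ lie between $1$ and $2^{q-1}$. Every vertex of $X(\ell,r)$ lies in $X(\ell,c)$, in $X(c,r)$, or in
\[
M=\{v\in V:\ \ell\le a_v<c\le h(v)<r\}.
\]
For all $u,v\in M$ we have $a_v<c\le h(u)<r$. So \eqref{eq:blocked} with $b=r$ gives
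\[
|N^{\sigma_v}(v)\cap M|<r-a_v\le n\qquad\text{for every } v\in M.
\]
Hence the vertices $v\in M$ with $\sigma_v=+$ induce a digraph whose out-degrees are all less than $n$. Every nonempty subgraph of its underlying graph has average degree less than $2n$, so it can be coloured greedily with $2n$ colours. The same holds for the vertices with $\sigma_v=-$, using in-degrees. Thus $\chi(M)\le4n$, and by induction
\[
\chi\bigl(X(\ell,r)\bigr)\le4(q-1)(c-\ell)+4(q-1)(r-c)+4n=4qn .
\]
This proves \eqref{eq:halving}.

Finally, $V=X(1,k+1)$, so \eqref{eq:halving} with $q=\lceil\log k\rceil$ gives $\chi(D)\le4k\lceil\log k\rceil$. \qed

\end{document}
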